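\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\cP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\eps}{\epsilon}

\title{Precise large deviations for heavy-tailed ergodic sums in the whole range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact large deviation asymptotics for ergodic sums of observables with regularly varying tails of any index $\alpha>0$, uniformly in the size of the deviation. For $\alpha\ge2$ the answer is the sum of a Gaussian tail and a big-jump term. If the transfer operator has a spectral gap, it suffices that the perturbed operator is continuous at the origin. The results apply to Gibbs-Markov maps, to AFU maps and to the periodic Lorentz gas with infinite horizon.
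\end{abstract}

\section{Introduction}

In this paper we determine the asymptotics of large deviations (LD) for ergodic sums of heavy-tailed observables. We allow every tail index and every size of deviation, and the systems covered include the infinite horizon Lorentz gas.

Our model is the classical result for a sum $S_n$ of $n$ independent copies of a real random variable $X$. Suppose that
\begin{equation}\label{eq:tail}
H(x):=\cP(|X|>x)=\ell(x)x^{-\alpha},\qquad \lim_{x\to\infty}\frac{\cP(X>x)}{H(x)}=p\in[0,1],
\end{equation}
where $\alpha>0$ and $\ell$ is slowly varying. When $\alpha>1$ we always take $\E X=0$. Define $V$, and $a_n$ for large $n$, by
\begin{equation}\label{eq:an}
V(x)=\E\min(X^2,x^2)=\int_0^x2uH(u)\,du,\qquad a_n^2=nV(a_n).
\end{equation}
This makes sense because $V(x)/x^2$ is continuous, non-increasing and eventually strictly decreasing to $0$. Up to a constant factor, $a_n$ is asymptotic to the usual normalisation of $S_n$. Put $b_n=n\E(X1_{\{|X|\le a_n\}})$ if $\alpha=1$ and $b_n=0$ otherwise. Let $\bar\Phi$ be the tail of the standard Gaussian law.

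\begin{thm}[Independent case]\label{thm:iid}
Assume~\eqref{eq:tail} with $p>0$. Let $N=N(n)$ and $n\to\infty$.
\begin{itemize}
\item[(i)] If $\alpha<2$ and $N/a_n\to\infty$, then $\cP(S_n-b_n>N)\sim n\cP(X>N)$.
\item[(ii)] If $\alpha\ge2$ and $N\ge a_n$, then $\cP(S_n>N)\sim\bar\Phi(N/a_n)+n\cP(X>N)$.
\end{itemize}
\end{thm}

For $\alpha\ne1,2$ this goes back to~\cite{Heyde,Nag1,Nag2}. For $\alpha=1$ see~\cite{Berger}. The case $\alpha=2$ is due to Rozovskii~\cite{Roz}; see also~\cite[Section 2.1]{BBY}. Item (ii) can fail if $a_n$ is replaced by an asymptotically equivalent sequence, which is why~\eqref{eq:an} is an exact equation.

The dynamical version of the problem concerns $v_n=\sum_{j=0}^{n-1}v\circ T^j$, where $T$ preserves a probability measure $\mu$ and $v$ plays the role of $X$. It was taken up by Imbierski and Terhesiu~\cite{IT}. They assume a spectral gap, and smoothness of order about $\alpha$ for the perturbed transfer operator. For $v\notin L^2$, $N/a_n\to\infty$ and any $\delta>0$ they prove
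\begin{equation}\label{eq:IT}
\mu(v_n>N)-n\mu(v>N)=\begin{cases}
o(nH(N))+O(H(N)\log N),&\alpha\in(0,1),\\
o(nH(N))+O(N^{-\alpha+\delta}),&\alpha\in(1,2),\\
O\big(n(\log N+V(N))N^{-2}\big)+O(N^{-2+\delta}),&\alpha=2.
\end{cases}
\end{equation}
This gives the analogue of Theorem~\ref{thm:iid}(i) when $N$ does not grow too fast with $n$. For $\alpha=2$ the error exceeds $n\mu(v>N)$, so no asymptotic follows. The case $\alpha=1$ is excluded; the sequel~\cite{IT2} studies it for independent variables.

For stationary sequences, the regime in which one cluster of large values produces the deviation was studied in~\cite{DH,Jak,MW}, under anti-clustering conditions and conditions that make the small values negligible. Freitas, Freitas, Muhammad and Todd~\cite{FFMT} recently developed this approach for dynamical systems. They allow vector-valued observables and clustering, give error terms, and treat some non-uniformly hyperbolic interval maps. For the infinite horizon Lorentz gas there are a central and a local limit theorem~\cite{SV,PT}, a law of the iterated logarithm~\cite{BT}, and upper bounds for local large deviations~\cite{MPT}, the last following the Gibbs-Markov case in~\cite{MT}. We know of no earlier analogue of Theorem~\ref{thm:iid}(ii) for these systems.

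Here is our main result in the case of Gibbs-Markov maps. The general statement is Theorem~\ref{thm:main}. We write $D_jv$ for the Lipschitz constant of $v$ on the partition element $\Omega_j$ (see Subsection~\ref{sec:GM}).

\begin{thm}\label{thm:GM}
Let $(T,\Omega,\mu)$ be a mixing Gibbs-Markov map. Let $v$ satisfy~\eqref{eq:tail} with $p>0$, and $\int v\,d\mu=0$ if $\alpha>1$. Suppose that $\sum_j\mu(\Omega_j)(D_jv)^\eta<\infty$ for some $\eta>0$. Let $N=N(n)$ and $n\to\infty$.
\begin{itemize}
\item[(i)] If $\alpha\in(0,2)$ and $N/a_n\to\infty$, then $\mu(v_n-b_n>N)\sim n\mu(v>N)$.
\item[(ii)] If $\alpha\ge2$, then $\Gamma=2\sum_{k\ge1}\int v\cdot v\circ T^k\,d\mu$ converges absolutely, and for $N\ge a_n$,
\[
\mu(v_n>N)\sim\bar\Phi(N/s_n)+n\mu(v>N),\qquad s_n^2=\max(a_n^2+n\Gamma,0).
\]
\end{itemize}
\end{thm}

Since $N(n)$ is arbitrary, these asymptotics are uniform in $N$. They also hold under the abstract hypotheses of~\cite{IT}, and indeed under much weaker ones (Corollary~\ref{cor:spec}). When the variance is infinite, $\Gamma$ does not affect the central limit theorem. It nevertheless cannot be omitted from (ii): in Example~\ref{ex:gamma} the ratio $\mu(v_n>N)/\cP(S_n>N)$ tends to $0$.

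The general theorem does not require any norm continuity of perturbed operators, and this allows us to treat billiards. Consider a $\Z^2$-periodic planar Lorentz gas with finitely many convex scatterers per cell, having disjoint closures and $C^4$ boundaries of non-vanishing curvature. Assume that there are two non-parallel corridors. Let $(T,\Omega,\mu)$ be the collision map modulo $\Z^2$ with the Liouville probability measure, and let $\kappa_n\in\Z^2$ be the cell reached after $n$ collisions. For $u\in\R^2\setminus\{0\}$ define $\sigma_u>0$ by $\mu(|u\cdot\kappa_1|>x)\sim\sigma_u^2x^{-2}$.

\begin{thm}\label{thm:LG}
As $n\to\infty$, uniformly in $N\ge\sqrt{n\log n}$,
\[
\mu(u\cdot\kappa_n>N)\sim\bar\Phi\Big(\frac{N}{\sigma_u\sqrt{n\log n}}\Big)+\frac{\sigma_u^2\,n}{2N^2}.
\]
\end{thm}

In particular, the second term takes over from the first at $N\sim\sigma_u\sqrt{2n\log n\log\log n}$.

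The main novelty is the case $\alpha\ge2$. For $\alpha<2$ we follow the truncation scheme of~\cite{DH,Jak,MW} and verify its hypotheses in the whole range; this part overlaps with~\cite{FFMT}. We do not study rates of convergence or local probabilities. For $\alpha\ge2$ the proof has the following steps.
\begin{enumerate}
\item Extend Theorem~\ref{thm:iid}(ii) to triangular arrays (Section~\ref{sec:iid}).
\item Find the tail at level $x$ of an ergodic sum whose length is at most a small power of $x$ (Subsection~\ref{sec:short}).
\item Cut $v_n$ into such sums, replace them by independent copies, and apply step 1 (Subsection~\ref{sec:proof}).
\end{enumerate}

\paragraph{Notation}
Both $f\ll g$ and $f=O(g)$ mean $|f|\le Cg$; a subscript shows a parameter on which $C$ may depend. We set $\Cov(f,g)=\E(fg)-\E f\,\E g$, also for complex $f,g$, and $\bar\Phi(N/0)=0$. Karamata's theorem and Potter's bounds~\cite{BGT} are used freely. We fix a smooth function $\chi$ with $1_{[-1,1]}\le\chi\le1_{[-2,2]}$ and put
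\[
\tau_r(u)=u\,\chi(u/r).
\]
Thus $\tau_r(u)=u$ for $|u|\le r$, and $|\tau_r(u)|\le\min(|u|,2r)$ for all $u$.

\section{A version of Theorem~\ref{thm:iid} for triangular arrays}\label{sec:iid}

In this section all objects depend on an index that tends to infinity and is left out of the notation. The argument, by truncation and exponential tilting, is the classical one of~\cite{Nag2,Roz,BBY}. We begin with a standard form of Cram\'er's theorem.

\begin{lemma}\label{lem:cramer}
Let $S$ be a sum of i.i.d.\ centred variables bounded in modulus by $\beta$, with $\Var S=1$. If $z\ge0$ and $(1+z^3)\beta\to0$, then $\cP(S>z)\sim\bar\Phi(z)$.
\end{lemma}

\begin{proof}
Let $\Lambda(t)=\log\E e^{tS}$. Comparing the second and third central moments of a tilted summand gives $|\Lambda'''|\le2\beta\Lambda''$. Hence $\Lambda''=1+O(z\beta)$ on $[0,z]$, and so $\Lambda'(z)=z+O(z^2\beta)$ and $\Lambda(z)=z^2/2+o(1)$.

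Under $d\tilde\cP=e^{zS-\Lambda(z)}d\cP$ the summands are still i.i.d. By the Berry--Esseen theorem, the distribution function of $S-z$ under $\tilde\cP$ is within $O((1+z^2)\beta)$ of the standard Gaussian one. The function $e^{-zu}1_{\{u>0\}}$ has total variation at most $2$, so
\[
\cP(S>z)=e^{\Lambda(z)-z^2}\,\tilde\E\big(e^{-z(S-z)}1_{\{S>z\}}\big)
=e^{-z^2/2+o(1)}\big(e^{z^2/2}\bar\Phi(z)+O((1+z^2)\beta)\big).
\]
The result follows because $e^{z^2/2}\bar\Phi(z)\gg(1+z)^{-1}$.
\end{proof}

\begin{prop}\label{prop:array}
Let $Y_1,\dots,Y_M$ be i.i.d., with sum $S$. Let $N>0$, $s\ge0$ and $0<q\to0$, and put $L=\log(1/q)$ and $r=N/L^4$. Suppose that, for constants $\alpha,C>0$ and $c\ge0$,
\begin{itemize}
\item[(a)] $M\cP(Y_1>\lambda N)=(c\lambda^{-\alpha}+o(1))q$ for each fixed $\lambda>0$;
\item[(b)] $M\cP(|Y_1|>r)\ll qL^C$;
\item[(c)] $M\,\E\tau_r(Y_1)=O(r)$ and $(M\Var\tau_r(Y_1))^{1/2}=s+O(r)$.
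\end{itemize}
Then, whenever $N'=N(1+O(L^{-2}))$,
\[
\cP(S>N')=(1+o(1))\bar\Phi(N/s)+(c+o(1))q.
\]
\end{prop}

\begin{proof}
Put $y=N/s$, $W=\sum_i\tau_r(Y_i)$, $W'=W-\tau_r(Y_1)$ and $\sigma^2=\Var W$. By (c) and Bernstein's inequality, for each $\eta>0$ there is $c'>0$ such that eventually
\begin{equation}\label{eq:bern}
\cP(|W|>\eta N)+\cP(|W'|>\eta N)\le4\exp\big(-c'\min(y^2,L^4)\big).
\end{equation}
We claim that
\begin{equation}\label{eq:W}
\cP(W>N')=(1+o(1))\bar\Phi(y)+o(q).
\end{equation}
If $y>L^{3/4}$, both $\cP(W>N')$ and $\bar\Phi(y)$ are $o(q)$, the first by~\eqref{eq:bern}. If $y\le L^{3/4}$, then $r/s\le L^{-13/4}$. Thus $z=(N'-\E W)/\sigma$ satisfies $z=y(1+O(L^{-2}))$ and $(1+z^3)r/\sigma\ll1/L$. Lemma~\ref{lem:cramer} gives $\cP(W>N')\sim\bar\Phi(z)$. Also $\bar\Phi(z)\sim\bar\Phi(y)$, since $(1+y)|z-y|\to0$. This proves~\eqref{eq:W}.

Let $J$ be the number of $i$ with $|Y_i|>r$, so that $S=W$ when $J=0$. If $y^2\le L$, then $\bar\Phi(y)\gg(q/L)^{1/2}$. Both $q$ and $\cP(J\ge1)$ are then $o(\bar\Phi(y))$, and the result follows from~\eqref{eq:W}.

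Now let $y^2>L$. By (b), \eqref{eq:bern} and independence, for each $\eta>0$,
\begin{equation}\label{eq:joint}
M\cP(|Y_1|>r,\ |W'|>\eta N)\ll qL^Ce^{-c'L}=o(q).
\end{equation}
Since $|W-W'|\le2r$, it follows that $\cP(W>N',J\ge1)=o(q)$. Therefore
\[
\cP(S>N',J=0)=\cP(W>N')+o(q).
\]
By (b), $(M\cP(|Y_1|>r))^2=o(q)$. Hence $\cP(J\ge2)=o(q)$ and
\[
\cP(S>N',J=1)=M\cP(|Y_1|>r,\ Y_1+W'>N')+o(q).
\]
By~\eqref{eq:joint}, up to $o(q)$ this lies between $M\cP(Y_1>(1+2\eta)N)$ and $M\cP(Y_1>(1-2\eta)N)$. As $\eta$ is arbitrarily small, (a) shows that it equals $(c+o(1))q$. Adding~\eqref{eq:W} completes the proof.
\end{proof}

\section{Abstract set-up and the general theorem}\label{sec:abs}

Let $T$ preserve the probability measure $\mu$ on $\Omega$, and let $v:\Omega\to\R$ be measurable. From now on expectations of functions on $\Omega$ refer to $\mu$, and $H,V,a_n,b_n$ are defined with $X=v$. Write
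\[
X_j=v\circ T^j,\qquad v_I=\sum_{j\in I}X_j,\qquad \pi_k(x)=\mu(|X_0|>x,\ |X_k|>x).
\]
Our hypotheses are the following.
\begin{itemize}
\item[(A1)] $v$ satisfies~\eqref{eq:tail}, and $\E v=0$ if $\alpha>1$.
\item[(A2)] There are $\eps,A>0$ such that, for every $K>0$,
\[
|\Cov(e^{isv_m},e^{itv_I})|\ll_K(m+\#I)^Ak^{-K}
\]
for all $|s|,|t|\le\eps$, all $m,k\ge1$ and all finite sets of integers $I\subset[m-1+k,\infty)$.
\item[(A3)] There is $\gamma>0$ such that, for every $K>0$, we have $\pi_k(x)\ll_K(k^{-K}+x^{-\gamma})H(x)$ for all $k,x\ge1$.
\item[(A4)] For every $D\ge1$, the limit $c_D=\lim_{x\to\infty}\mu(v_D>x)/H(x)$ exists.
\end{itemize}
Condition (A2) is modelled on Gou\"ezel's hypothesis in~\cite{Gou2}. It holds, for instance, if $(X_j)$ is strongly mixing at a superpolynomial rate. Condition (A3) allows large values to occur in clusters, provided that long clusters are rare.

Define the truncated sums $U_m(r)=\sum_{j=0}^{m-1}\tau_r(X_j)$. Note that
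\begin{equation}\label{eq:basic}
nH(a_n)\le1,\qquad nV(x)\le x^2\quad\text{for }x\ge a_n.
\end{equation}
If $\alpha\ge2$, then $V$ is slowly varying and $x^2H(x)=o(V(x))$. In that case $n\ll a_n^2\ll n^2$, and $L_n:=-\log(nH(a_n))$ satisfies $L_n\to\infty$ and $L_n\ll\log n$. We then call a sequence $s_n\ge0$ \emph{admissible} if
\begin{equation}\label{eq:adm}
s_n^2=\Var U_n(a_n)+O(a_n^2L_n^{-8}).
\end{equation}

\begin{thm}\label{thm:main}
Assume (A1)--(A4). Then $c=\lim_{D\to\infty}c_D/D$ exists and is finite. For $N=N(n)$, the following hold as $n\to\infty$.
\begin{itemize}
\item[(i)] If $\alpha\in(0,2)$ and $N/a_n\to\infty$, then $\mu(v_n-b_n>N)=(c+o(1))\,nH(N)$.
\item[(ii)] If $\alpha\ge2$, $\liminf N/a_n>0$ and $s_n$ is admissible, then
\[
\mu(v_n>N)=(1+o(1))\,\bar\Phi(N/s_n)+(c+o(1))\,nH(N).
\]
\end{itemize}
\end{thm}

The constant $c$ is the one that appears in~\cite{Jak,MW}. In the absence of clusters, both $c$ and $s_n$ are explicit.

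\begin{prop}\label{prop:const}
Assume (A1) and (A2).
\begin{itemize}
\item[(a)] If $\pi_k(x)=o(H(x))$ for each $k\ge1$, then (A4) holds with $c_D=Dp$. Thus $c=p$.
\item[(b)] Let $\alpha\ge2$ and suppose that
\begin{equation}\label{eq:nocl}
\sup_{k\ge1}\pi_k(x)\ll x^{-2-\gamma}\quad\text{for some }\gamma>0.
\end{equation}
Then $\Gamma=2\sum_{k\ge1}\E(X_0X_k)$ converges absolutely, and $s_n^2=\max(a_n^2+n\Gamma,0)$ is an admissible choice. If $\alpha>2$, then~\eqref{eq:nocl} always holds and $s_n^2=n(\E v^2+\Gamma)$ is also an admissible choice.
\end{itemize}
\end{prop}

To compare with~\cite{IT}, let $R$ be the transfer operator of $T$ with respect to $\mu$, and put $R(t)f=R(e^{itv}f)$. Let $\cB\subset L^\infty$ be a Banach space that contains the constants, with $|f|_\infty\le\|f\|$. We say that $R$ has a \emph{spectral gap} on $\cB$ if $\|R^kf-\E f\|\ll\theta^k\|f\|$ for some $\theta<1$.

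\begin{cor}\label{cor:spec}
Assume (A1), that $R$ has a spectral gap on $\cB$, and that $\|R(t)-R\|\to0$ as $t\to0$. Then the conclusions of Theorem~\ref{thm:main} hold with $c=p$. If moreover $\alpha\ge2$ and $\|R(t)-R\|\ll|t|^\eta$ for some $\eta>0$, then one can take $s_n^2=\max(a_n^2+n\Gamma,0)$.
\end{cor}

Hypotheses (H1)--(H3) of~\cite{IT} imply all of these assumptions. Corollary~\ref{cor:spec} therefore removes the $O$-terms from~\eqref{eq:IT} when $\alpha<2$, and replaces them by an exact asymptotic when $\alpha=2$.

\subsection{Strategy of the proof}

For $\alpha<2$, Chebyshev's inequality disposes of the values smaller than a small multiple of $N$. For $\alpha\ge2$ it is too weak. We observe instead that, in a sum of length at most a small power of $N$, these values can be controlled using pairs of large values alone (Lemma~\ref{lem:short}).

Longer sums are cut into big and small blocks, as in Bernstein's method. The probabilities to be computed are at least of the size of a fixed power of $1/N$, whereas (A2) decouples the blocks with an error smaller than every such power. The remaining point is to match the variance of the blocks with $s_n^2$ as precisely as Proposition~\ref{prop:array} demands.

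\subsection{Pairs of large values and short sums}\label{sec:short}

Write $\rho_k(x)=\Cov(\tau_x(X_0),\tau_x(X_k))$.

\begin{lemma}\label{lem:pair}
Let $K>0$. For all $k,x\ge1$, (A1) and (A2) imply
\begin{equation}\label{eq:rho}
|\rho_k(x)|\ll_Kx^2(k^{-K}+x^{-K}),\qquad \pi_k(x)\ll_KH(x)^2+k^{-K}+x^{-K}.
\end{equation}
If (A3) holds too, then
\begin{equation}\label{eq:pi}
\pi_k(x)\ll_K\big(k^{-K}+H(x)\big)H(x).
\end{equation}
\end{lemma}

\begin{proof}
For $\phi\in C_c^\infty(\R)$, write $\phi(u)=\int\hat\phi(s)e^{isu}\,ds$. Then
\[
\Cov\big(\phi(X_0/x),\phi(X_k/x)\big)=\iint\hat\phi(s)\hat\phi(t)\Cov(e^{isX_0/x},e^{itX_k/x})\,ds\,dt\ll_Kk^{-K}+x^{-K}.
\]
Here we used (A2) for $|s|,|t|\le\eps x$ and the rapid decay of $\hat\phi$ elsewhere. The choice $\phi=\tau_1$ gives the first bound in~\eqref{eq:rho}. The choice $\phi(u)=\chi(2u)$ gives the second, because $1_{\{|u|>x\}}\le1-\chi(2u/x)\le1_{\{|u|>x/2\}}$.

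For $k\le x^{\gamma/K}$, \eqref{eq:pi} follows from (A3). For larger $k$, \eqref{eq:rho} with a sufficiently large exponent gives $\pi_k(x)\ll H(x)^2$.
\end{proof}

Until the end of Subsection~\ref{sec:proof} we assume (A1)--(A4). Put
\[
\delta_0=\frac{\alpha}{4\alpha+9}<\frac14,\qquad |v|_m=\sum_{j=0}^{m-1}|X_j|.
\]

\begin{lemma}\label{lem:short}
Uniformly for large $x$ and integers $1\le m\le x^{\delta_0}$ and $d\ge1$,
\begin{itemize}
\item[(a)] $\mu(|v|_m>x)\ll mH(x)$;
\item[(b)] $\E\big(U_m(x)^21_{\{|U_m(x)|>8x\}}\big)\ll mx^2H(x)$;
\item[(c)] $\mu(|U_m(x/d^2)|>8x/d)\ll d^{-3}mH(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
We show that, for $m\le2x^{\delta_0}$ and all $r>0$,
\begin{equation}\label{eq:master}
\mu\Big(\sum_{j<m}\min(|X_j|,2r)>4dr+\frac{4x}{d}\Big)\ll d^{-3}mH(x).
\end{equation}
For $k\le m$, Potter's bounds give $H(x/k^2)\ll k^{2\alpha+2}H(x)$, and the choice of $\delta_0$ gives $k^{4\alpha+8}H(x)\ll1$. Hence $\pi_k(x/k^2)\ll k^{-4}H(x)$, by~\eqref{eq:pi} with $K=2\alpha+6$. Let $E$ be the event that
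\[
\min(|X_i|,|X_j|)>\frac{x}{(j-i)^2}\quad\text{for some $0\le i<j<m$ with $j-i\ge d$}.
\]
Summing over such pairs, we get $\mu(E)\ll d^{-3}mH(x)$.

At a point outside $E$, choose $j<m$ for which $|X_j|$ is largest. Then $|X_i|\le x/(i-j)^2$ whenever $|i-j|\ge d$. These indices contribute at most $4x/d$ to the sum in~\eqref{eq:master}, and the others contribute at most $4dr$. This proves~\eqref{eq:master}.

Taking $r=x$ and $d=1$ gives $\mu(|v|_m>8x)\le mH(2x)+O(mH(x))$. Replacing $x$ by $x/8$, which is allowed as $8^{\delta_0}<2$, yields (a). Taking $r=x$ and general $d$ gives $\mu(|U_m(x)|>8dx)\ll d^{-3}mH(x)$, which implies (b). Taking $r=x/d^2$ gives (c).
\end{proof}

The next lemma is a variant of the reductions in~\cite{Jak,MW}.

\begin{lemma}\label{lem:cluster}
The limit $c=\lim c_D/D$ exists and is finite. Consider a sequence of triples $(m,x,b)$ with $m\to\infty$ and $mH(x)\to0$, such that for every $\beta>0$,
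\begin{equation}\label{eq:small}
\lim_{d\to\infty}\limsup\frac{\mu(|U_m(x/d^2)-b|>\beta x)}{mH(x)}=0,
\end{equation}
where the upper limit is taken along the sequence. Then
\[
\mu(v_m-b>x)=(c+o(1))\,mH(x).
\]
In particular, this holds with $b=0$ when $m\to\infty$ and $m\le x^{\delta_0}$.
\end{lemma}

\begin{proof}
Fix $\beta\in(0,1/2)$ and integers $d\ge8/\beta$ and $D\ge1$. Put $r=x/d^2$ and $Z_m=v_m-U_m(r)$. Only indices $j$ with $|X_j|>r$ contribute to $Z_m$. Cut $\{0,\dots,m-1\}$ into intervals $I$ of length $D$, the last possibly shorter, and let $Z_I$ be the part of $Z_m$ coming from $I$. Let $J$ count the pairs $i<j$ that lie in different intervals and satisfy $|X_i|,|X_j|>r$. By~\eqref{eq:pi},
\[
\E J\le\frac mD\sum_{k=1}^{m-1}\min(k,D)\pi_k(r)\ll\frac{mH(r)}{D}+(mH(r))^2.
\]
Let $z>0$, and suppose that exactly $\nu$ intervals contain an index with $|X_j|>r$. Then $|1_{\{Z_m>z\}}-\sum_I1_{\{Z_I>z\}}|$ vanishes if $\nu\le1$, and is at most $\nu\le2J$ otherwise. Therefore
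\[
\big|\mu(Z_m>z)-\lfloor m/D\rfloor\mu(Z_D>z)\big|\le2\E J+DH(r)\ll\big(d^{2\alpha}/D+o(1)\big)mH(x).
\]

We apply this with $z=(1\mp\beta)x$. We compare $Z_m$ with $v_m-b$ using~\eqref{eq:small}, and $Z_D$ with $v_D$ using Lemma~\ref{lem:short}(c). For the ratio $Q=\mu(v_m-b>x)/(mH(x))$ this gives
\[
(1+2\beta)^{-\alpha}\frac{c_D}D-\Delta\le\liminf Q\le\limsup Q\le(1-2\beta)^{-\alpha}\frac{c_D}D+\Delta.
\]
Here $\Delta$ is the sum of $O(d^{2\alpha}/D+d^{-3})$ and the upper limit in~\eqref{eq:small}. The sequence $c_D/D$ is bounded, by Lemma~\ref{lem:short}(a). Letting $D\to\infty$, then $d\to\infty$, and then $\beta\to0$, we obtain
\[
\limsup_Dc_D/D\le\liminf Q\le\limsup Q\le\liminf_Dc_D/D.
\]
By Lemma~\ref{lem:short}(c), condition~\eqref{eq:small} holds when $b=0$ and $m\le x^{\delta_0}$. In particular, sequences satisfying the hypotheses exist. All the assertions follow.
\end{proof}

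\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $q=nH(N)$. In both parts of the theorem, $q\to0$.

\begin{proof}[The case $\alpha\in(0,2)$]
It suffices to verify~\eqref{eq:small} for $(m,x,b)=(n,N,b_n)$. Fix $d$ and put $r=N/d^2$. Then $nH(r)\to0$, so eventually $n\le r^2$. Recall that $V(r)\ll r^2H(r)$ and that $V$ is regularly varying of index $2-\alpha$.

Let $\lambda=8/(2-\alpha)$ and let $\delta>0$ be small in terms of $\alpha$. For $1\le k\le r^\delta$, put $w=r/k^\lambda\ge\sqrt r$. We split according to whether $\min(|X_0|,|X_k|)\le w$. The Cauchy--Schwarz inequality, Potter's bounds and~\eqref{eq:pi} give
\begin{align*}
\E|\tau_r(X_0)\tau_r(X_k)|&\ll\sqrt{V(r)V(w)}+r^2\pi_k(w)\\
&\ll r^2H(r)\big(k^{-2}+k^{2\lambda-K}+k^{4\lambda}H(r)\big)\ll k^{-2}r^2H(r).
\end{align*}
Also $(\E\tau_r(v))^2\le r^{2\max(1-\alpha,0)+o(1)}\ll k^{-2}r^2H(r)$, because $2\max(1-\alpha,0)<2-\alpha$. By~\eqref{eq:rho}, $\sum_{r^\delta<k<n}|\rho_k(r)|=O(1)$. Hence
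\begin{equation}\label{eq:var}
\Var U_n(r)\ll nr^2H(r)
\end{equation}
for large $n$, with a constant independent of $d$.

Next, $\E U_n(r)-b_n=o(N)$. Indeed, for $\alpha\ne1$ Karamata's theorem gives $|\E U_n(r)|\ll nrH(r)$. For $\alpha=1$, \eqref{eq:basic} and Potter's bounds give
\[
|\E U_n(r)-b_n|\le na_nH(a_n)+n\int_{a_n}^{2r}H(u)\,du\ll\sqrt{a_nr}=o(N).
\]
By~\eqref{eq:var} and Chebyshev's inequality, the upper limit in~\eqref{eq:small} is $O(\beta^{-2}d^{2\alpha-4})$. This tends to $0$ as $d\to\infty$.
\end{proof}

\begin{proof}[The case $\alpha\ge2$]
Write $a=a_n$. We have $n\ll a^2\ll N^2$, and eventually $q\ge N^{-\alpha-1}$. Call a quantity \emph{negligible} if it is $O(N^{-K})$ for every $K$. Such a quantity is $o(q)$.

Passing to subsequences, we can treat $n\le N^{\delta_0}$ and $n>N^{\delta_0}$ separately. In the first case $s_n\ll na\ll n^2\le\sqrt N$. So $\bar\Phi(N/s_n)$ is negligible, and the result is Lemma~\ref{lem:cluster}.

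From now on $n>N^{\delta_0}$, so that $a\gg N^{\delta_0/2}$. Let $\delta=\delta_0^2/6$ and put
\[
L=\log\frac1q,\quad r=\frac N{L^4},\quad h=\frac N{L^2},\qquad g=\lfloor N^\delta\rfloor,\quad m=g^2,\quad M=\Big\lfloor\frac n{m+g}\Big\rfloor.
\]
Note that $L\to\infty$ and $L\ll\log N$. With $C=4\alpha+4$ and $n$ large,
\begin{equation}\label{eq:par}
nH(r)\ll qL^C,\qquad m+g\le\min(a,r)^{\delta_0},\qquad 0\le n-Mm\ll nN^{-\delta}.
\end{equation}
Decompose $v_n=S+S'+S''$, where
\[
S=\sum_{i=0}^{M-1}v_m\circ T^{i(m+g)},\qquad S'=\sum_{i=0}^{M-1}v_g\circ T^{i(m+g)+m},
\]
and $S''$ consists of fewer than $m+g$ consecutive terms. Let $\hat S$ and $\hat S'$ be sums of $M$ independent copies of $v_m$ and of $v_g$, respectively.

\medskip\noindent\textbf{Step 1: the variance of a block.}
We claim that, for $l\in\{g,m\}$,
\begin{equation}\label{eq:sig}
\Big(\frac nl\Var\tau_r(v_l)\Big)^{1/2}=s_n+O(r),\qquad s_n\ll N^{1+\delta/8}.
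\end{equation}
We have $|\rho_k(a)|\le4V(a)=4a^2/n$ for all $k$. By~\eqref{eq:rho}, $\rho_k(a)$ is negligible, uniformly for $k>N^{\delta/4}$. Hence $\Var U_n(a)\ll N^{2+\delta/4}$ and
\begin{equation}\label{eq:v1}
\Big|\frac nl\Var U_l(a)-\Var U_n(a)\Big|\le2n\sum_{k=1}^{n-1}\min(k/l,1)|\rho_k(a)|\ll N^{2-\delta/2}\ll r^2.
\end{equation}

Let $w=\min(a,r)$. On $\{|v|_l\le w\}$ we have $\tau_r(v_l)=v_l=U_l(a)$. So Lemma~\ref{lem:short}(a) and (b) give
\begin{align*}
\E\big(\tau_r(v_l)-U_l(a)\big)^2&\ll\E\Big(\big(\min(|v|_l,r)^2+U_l(a)^2\big)1_{\{|v|_l>w\}}\Big)\\
&\ll l\big(a^2H(w)+V(r)-V(w)\big).
\end{align*}
If $r\le a$, then $n$ times the last bracket is $na^2H(r)\ll N^2qL^C\ll r^2$. If $r>a$, it is at most $2r^2$ by~\eqref{eq:basic}. Thus
\begin{equation}\label{eq:v2}
\frac nl\,\E\big(\tau_r(v_l)-U_l(a)\big)^2\ll r^2.
\end{equation}

Finally, Potter's bounds give $L\le L_n+O(1+\log^+(N/a))$, and so $aL_n^{-4}\ll r$. By~\eqref{eq:adm}, $s_n=(\Var U_n(a))^{1/2}+O(r)$. Now~\eqref{eq:sig} follows from~\eqref{eq:v1}, \eqref{eq:v2} and the triangle inequality in $L^2$.

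\medskip\noindent\textbf{Step 2: decoupling.}
We claim that, uniformly for $0\le z\le2N$,
\begin{equation}\label{eq:dec}
\mu(S>z+h)\le\cP(\hat S>z)+o(q),\qquad\cP(\hat S>z+h)\le\mu(S>z)+o(q),
\end{equation}
and that the same holds for the pairs $(S',\hat S')$ and $(-S',-\hat S')$.

Consecutive blocks are at distance at least $g$. Removing them one at a time from the left, and using (A2) and the invariance of $\mu$, we get
\[
\sup_{|t|\le\eps}|\E e^{itS}-\E e^{it\hat S}|\ll_Kn^{A+1}g^{-K}.
\]
So the left side is negligible.

Let $N^*\ge N^2$ be a fixed power of $N$, so large that $nH(N^*/n)=o(q)$. Then $\mu(|S|>N^*)$ and $\cP(|\hat S|>N^*)$ are $o(q)$. Take a smooth probability density $\psi$ supported in $[0,1]$, and let $\phi$ be the convolution of $1_{(z,N^*]}$ with $h^{-1}\psi(\cdot/h)$. Then
\[
1_{(z+h,N^*]}\le\phi\le1_{(z,\infty)},\qquad|\hat\phi(t)|\ll_KN^*(1+h|t|)^{-K}.
\]
Since $h\ge\sqrt N$, the integral
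\[
\E\phi(S)-\E\phi(\hat S)=\int\hat\phi(t)\big(\E e^{itS}-\E e^{it\hat S}\big)\,dt
\]
is negligible both over $|t|\le\eps$ and over $|t|>\eps$. This proves~\eqref{eq:dec}. The proof for the other two pairs is identical.

\medskip\noindent\textbf{Step 3: the small blocks.}
Since $\E v_l=0$, Lemma~\ref{lem:short}(a) and~\eqref{eq:par} give, for $l\in\{g,m\}$,
\begin{equation}\label{eq:mean}
M|\E\tau_r(v_l)|\le M\E\big(|v_l|1_{\{|v_l|>r\}}\big)\ll nrH(r)=o(r).
\end{equation}
They also give
\[
M\mu(|v_g|>r)+\mu(|S''|>r)\ll(n-Mm)H(r)\ll N^{-\delta}qL^C=o(q).
\]
By~\eqref{eq:sig}, $M\Var\tau_r(v_g)\ll N^{-\delta}N^{2+\delta/4}\ll r^2$. As $h=rL^2$, Bernstein's inequality for the truncated summands shows that, for some $c'>0$,
\[
\cP(|\hat S'|>h)\le2e^{-c'L^2}+o(q)=o(q).
\]
By Step 2, $\mu(|S'|>2h)=o(q)$. Hence $|v_n-S|\le3h$ outside a set of measure $o(q)$, and~\eqref{eq:dec} yields
\begin{equation}\label{eq:sand}
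\cP(\hat S>N+4h)-o(q)\le\mu(v_n>N)\le\cP(\hat S>N-4h)+o(q).
\end{equation}

\medskip\noindent\textbf{Step 4: the big blocks.}
We apply Proposition~\ref{prop:array} to $\hat S$, with $s=s_n$ and $N'=N\pm4h$. Condition (a) follows from Lemma~\ref{lem:cluster} and $Mm\sim n$. Condition (b) follows from Lemma~\ref{lem:short}(a) and~\eqref{eq:par}. The first half of (c) is~\eqref{eq:mean}. For the second half, \eqref{eq:par} and~\eqref{eq:sig} give
\[
(M\Var\tau_r(v_m))^{1/2}=(1+O(N^{-\delta}))(s_n+O(r))=s_n+O(r).
\]
So both bounds in~\eqref{eq:sand} equal $(1+o(1))\bar\Phi(N/s_n)+(c+o(1))q$.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:const} and Corollary~\ref{cor:spec}}

\begin{proof}[Proof of Proposition~\ref{prop:const}]
(a) Fix $\eta\in(0,1/D)$. Outside a set of measure $o(H(x))$, at most one of $|X_0|,\dots,|X_{D-1}|$ exceeds $\eta x$. Up to $o(H(x))$, therefore, $\mu(v_D>x)$ lies between $D\mu(v>(1+D\eta)x)$ and $D\mu(v>(1-D\eta)x)$. Now let $\eta\to0$.

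(b) For small $\eta>0$ there is $\beta\in(0,1/2)$ such that, uniformly in $k\ge1$,
\[
\mu(|X_0X_k|>x)\le2H(x^{1/2+\eta})+\pi_k(x^{1/2-\eta})\ll x^{-1-2\beta}.
\]
So the products $X_0X_k$ are bounded in $L^{1+\beta}$. By H\"older's inequality and the bound $|\E\tau_x(v)|\ll xH(x)$,
\begin{equation}\label{eq:rk}
\rho_k(x)=\E(X_0X_k)+O(x^{-\beta}),
\end{equation}
uniformly in $k\ge1$. Taking $x=k^{3/\beta}$ and using~\eqref{eq:rho}, we get $\E(X_0X_k)=O(k^{-3})$.

Write $a=a_n$. Using~\eqref{eq:rk} for $k\le a^{\beta/2}$ and~\eqref{eq:rho} for larger $k$, we find
\[
\frac1n\Var U_n(a)=\rho_0(a)+2\sum_{k=1}^{n-1}\Big(1-\frac kn\Big)\rho_k(a)=V(a)+\Gamma+O\big(a^2H(a)+a^{-\beta/2}\big).
\]
Thus $\Var U_n(a)=a^2+n\Gamma+O(a^2(e^{-L_n}+a^{-\beta/2}))$. This implies~\eqref{eq:adm}, since $L_n\ll\log a$. If $\alpha>2$, then~\eqref{eq:nocl} follows from $\pi_k\le H$, and Karamata's theorem gives $a^2=n\E v^2+O(a^2e^{-L_n})$.
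\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spec}]
By standard perturbation theory there is $\eps>0$ such that $R(t)^m=\lambda(t)^mP(t)+Q(t)^m$ for $|t|\le\eps$, with $P(t)$ and $Q(t)^m$ uniformly bounded. The eigenvalue satisfies $|\lambda(t)|\le1$, because $R(t)$ is a contraction of $L^1$. Hence $\|R(t)^m1\|\ll1$. For $G\in L^\infty$ and $|s|\le\eps$,
\[
\E\big(e^{isv_m}\,G\circ T^{m+k-1}\big)=\E\big(R^{k-1}(R(s)^m1)\,G\big)=\E e^{isv_m}\,\E G+O(\theta^k|G|_\infty).
\]
This gives (A2).

Put $f_t=1-R(t)1$ and $\omega(x)=\sup_{|t|\le2/x}\|f_t\|$, so that $\omega(x)\to0$. If $0<\gamma<\min(\alpha,1)$, then $|\E f_t|\le2|t|^\gamma\E|v|^\gamma$. We use the elementary inequality $1_{\{|u|>x\}}\le x\int_0^{2/x}(1-\cos tu)\,dt$. For large $x$ it yields
\[
\pi_k(x)\le x\int_0^{2/x}\operatorname{Re}\E\big(R^{k-1}f_t\cdot1_{\{|v|>x\}}\big)\,dt\ll\big(x^{-\gamma}+\theta^k\omega(x)\big)H(x).
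\]
This proves (A3), which is trivial for bounded $x$. It also proves the hypothesis of Proposition~\ref{prop:const}(a). If $\alpha\ge2$ and $\omega(x)\ll x^{-\eta}$, it gives~\eqref{eq:nocl} as well.
\end{proof}

\section{Applications}

\subsection{Gibbs-Markov maps}\label{sec:GM}

Let $\{\Omega_j\}$ be a countable partition of $\Omega$ that separates orbits, with separation time $s(y,y')$. For $\theta\in(0,1)$ put $d_\theta(y,y')=\theta^{s(y,y')}$. A measure-preserving map $T$ is \emph{Gibbs-Markov} if
\begin{itemize}
\item it maps each $\Omega_j$ bijectively onto a union of partition elements;
\item $\inf_j\mu(T\Omega_j)>0$;
\item for some $\theta$, the function $\log\frac{d\mu}{d\mu\circ T}$ is $d_\theta$-Lipschitz on the sets $\Omega_j$, uniformly in $j$.
\end{itemize}
The number $D_jv$ is the $d_\theta$-Lipschitz constant of $v|_{\Omega_j}$. The summability condition in Theorem~\ref{thm:GM} is the one under which Gou\"ezel~\cite{Gou1} characterised convergence in distribution, and the continuity estimate below is his. By comparison, \cite{IT} requires $\sup_jD_jv<\infty$ and a further condition.

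\begin{proof}[Proof of Theorem~\ref{thm:GM}]
We may assume that $\eta<\min(\alpha,1)$. Let $D_j'f$ be the Lipschitz constant of $f|_{\Omega_j}$ for the metric $d_\theta^\eta$. Let $\cB$ be the space with norm $\|f\|=|f|_\infty+\sup_jD_j'f$. It is standard~\cite{AD,Gou1} that $R$ has a spectral gap on $\cB$ and that
\begin{equation}\label{eq:GM}
\|R(\phi f)\|\ll\|f\|\sum_j\mu(\Omega_j)\Big(\sup_{\Omega_j}|\phi|+D_j'\phi\Big).
\end{equation}
Take $\phi=e^{itv}-1$. Since $|e^{iu}-1|\le2|u|^\eta$, we have
\[
D_j'\phi\le2|t|^\eta(D_jv)^\eta,\qquad\sup_{\Omega_j}|\phi|\le2|t|^\eta\Big(\inf_{\Omega_j}|v|^\eta+(D_jv)^\eta\Big).
\]
As $\E|v|^\eta<\infty$, it follows that $\|R(t)-R\|\ll|t|^\eta$. Now apply Corollary~\ref{cor:spec}.
\end{proof}

The first of the following examples shows that the correction $\Gamma$ is needed. The second shows that $c\ne p$ occurs in Theorem~\ref{thm:main}.

\begin{example}\label{ex:gamma}
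Let $\xi_j$ and $\zeta_j$, $j\ge0$, be two independent i.i.d.\ sequences. The $\zeta_j$ are uniform on $\{-1,1\}$. The $\xi_j$ are symmetric and integer-valued, with $|\xi_j|\ge3$ and
\[
\cP(|\xi_j|>x)\sim(x^2\log x\log\log x)^{-1}.
\]
The shift on sequences $(\xi_j,\zeta_j)_{j\ge0}$ is a mixing Gibbs-Markov map, and $v=\xi_0+\zeta_0-\zeta_1$ has $\sup_jD_jv<\infty$. Here $\Gamma=-2$, $V(x)\sim2\log\log\log x$ and $L_n\sim\log\log n$. In particular, the variance is infinite.

Let $S_n$ be a sum of $n$ independent copies of $v$, and take $N=a_n\sqrt{L_n}$. Then $nH(N)\le e^{-L_n}$, while the Gaussian terms in Theorems~\ref{thm:iid} and~\ref{thm:GM} are both $e^{-(1/2+o(1))L_n}$. Therefore
\[
\frac{\mu(v_n>N)}{\cP(S_n>N)}\sim\frac{\bar\Phi(N/\sqrt{a_n^2-2n})}{\bar\Phi(N/a_n)}\sim\exp\Big(-\frac{L_n}{V(a_n)-2}\Big)\to0.
\]
\end{example}

\begin{example}
Let $Ty=2y\bmod1$ on $[0,1)$ with Lebesgue measure, and let $v(y)=y^{-1/\alpha}$, centred if $\alpha>1$. Observables with a pole at a periodic point are among those studied in~\cite{FFMT}.

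Replace each $T^jy$, $j<m$, by the midpoint of the dyadic interval of length $2^{-k}$ containing it. For $|s|\le1$ this changes $e^{isv_m}$ by $O(m\theta^k)$ in $L^1$, for some $\theta<1$, and makes it independent of $T^{m-1+k}y$. So (A2) holds. For large $x$ we have $\pi_k(x)\le(2^{-k}+H(x))H(x)$, which gives (A3).

Put $G_l=\sum_{i=0}^{l-1}2^{-i/\alpha}$. The poles of $v_D$ are $0$ and, for each $1\le j<D$, the $2^{j-1}$ odd multiples of $2^{-j}$. At a small distance $t$ to the right of such a pole (with $j=0$ for the pole $0$), $v_D=G_{D-j}(2^jt)^{-1/\alpha}+O(1)$. Hence $c_D=G_D^\alpha+\frac12\sum_{l=1}^{D-1}G_l^\alpha$. Theorem~\ref{thm:main} thus applies for every $\alpha>0$, with $c=(2^{1/\alpha}-1)^{-\alpha}$.
\end{example}

\subsection{AFU maps}

An interval map is AFU if it is $C^2$ and strictly monotone on each interval $I$ of a countable partition, $T''/(T')^2$ is bounded, there are finitely many images $TI$, and $\inf|T'|>1$. We assume that $T$ is topologically mixing and let $\mu$ be its absolutely continuous invariant probability measure. Write $\var_I$ for the variation on $I$.

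\begin{prop}
If $v$ satisfies (A1) with $p>0$ and $\sum_I\mu(I)\var_Iv<\infty$, then the conclusions of Theorem~\ref{thm:GM} hold.
\end{prop}

\begin{proof}
On the space of functions of bounded variation, $R$ has a spectral gap~\cite{Zwe}. Moreover~\eqref{eq:GM} holds with $\var_I\phi$ in place of $D_j'\phi$; see~\cite[Proof of Proposition 3.11]{MT}. Let $0<\eta<\min(\alpha,1)$ and $\phi=e^{itv}-1$. Then $\var_I\phi\le|t|\var_Iv$ and $\sup_I|\phi|\le2|t|^\eta\inf_I|v|^\eta+|t|\var_Iv$. So $\|R(t)-R\|\ll|t|^\eta$ for small $t$, and Corollary~\ref{cor:spec} applies.
\end{proof}

\subsection{The Lorentz gas with infinite horizon}

Let $(T,\Omega,\mu)$ be as in Theorem~\ref{thm:LG}, and write $\kappa=\kappa_1$, so that $\kappa_n=\sum_{j<n}\kappa\circ T^j$. We use the maximum norm on $\Z^2$. The map $T$ is mixing, and $\kappa$ has a symmetric law by time reversal. We rely on three further known facts.
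\begin{itemize}
\item[(L1)] Outside a finite set, the values of $\kappa$ lie on finitely many disjoint progressions $\{z+jw:j\ge1\}$, where $w$ runs over the directions of the corridors. On each of them, $\mu(\kappa=z+jw)=C_{z,w}j^{-3}+O(j^{-4})$. See~\cite[Proposition 6]{SV} and, for the error term, \cite[Section 4]{PT}.
\item[(L2)] The process $(\kappa\circ T^j)_{j\ge0}$ has the same law as a process $(\bar\kappa\circ\bar f^j)_{j\ge0}$ on a one-sided Young tower $(\bar f,\bar\Delta)$~\cite{Young,Chernov,SV}. The transfer operator $P$ of $\bar f$ is quasicompact, with simple eigenvalues on the unit circle, on a Banach space that contains the constants and embeds continuously in $L^1(\bar\Delta)$. On this space the powers of $P_t=P(e^{it\cdot\bar\kappa}\,\cdot)$ are bounded, uniformly for small $t$. See~\cite[Section 3.3]{BG} and~\cite[Section 2]{MPT}.
\item[(L3)] For every $\omega>0$, we have $\mu(|\kappa|=j,\ |\kappa|\circ T^k\ge j^{4/5})\ll_\omega j^{-3-2/45}$ for $1\le k<\omega\log j$. This is~\cite[Lemma 16]{SV}, in the form used in~\cite[Section 3]{MPT}.
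\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:LG}]
Let $v=u\cdot\kappa$. By (L1) and symmetry, (A1) holds with $\alpha=2$, $p=1/2$ and $H(x)=\sigma_u^2x^{-2}+O(x^{-3})$.

To check (A2), we work on the tower and write $e^{itv_I}=G\circ\bar f^{m+k-1}$. Here $|G|=1$ and $G$ is a function of the process $(\bar\kappa\circ\bar f^j)_{j\ge0}$. Then
\[
\E(e^{isv_m}e^{itv_I})=\int P^{k-1}(P_{su}^m1)\,G.
\]
Eigenvalues $\lambda\ne1$ of $P$ on the unit circle do not contribute to this integral. Indeed, if $P\varphi=\lambda\varphi$, then $\int\varphi=0$. Since the process is mixing, $\lambda^j\int\varphi\,G=\int\varphi\,G\circ\bar f^j\to0$, and so $\int\varphi\,G=0$. By (L2), there is therefore $\theta<1$ such that $\Cov(e^{isv_m},e^{itv_I})=O(\theta^k)$ for small $s$. This gives (A2).

With this exponential rate, the proof of~\eqref{eq:rho} gives $\pi_k(x)\ll x^{-3}+\theta^k$. So $\pi_k(x)\ll x^{-3}$ for $k\ge\omega\log x$, if $\omega$ is large enough. Now let $k<\omega\log x$ and put $x'=x/(|u_1|+|u_2|)$. On the event defining $\pi_k(x)$, both $|\kappa|$ and $|\kappa|\circ T^k$ exceed $x'$. For large $x$, (L3) with $2\omega$ in place of $\omega$ gives
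\[
\pi_k(x)\ll\mu(|\kappa|>x^{6/5})+\sum_{x'<j\le x^{6/5}}j^{-3-2/45}\ll x^{-2-2/45}.
\]
Thus~\eqref{eq:nocl} and (A3) hold. By Proposition~\ref{prop:const}, (A4) holds with $c=1/2$, and $s_n^2=a_n^2+n\Gamma$ is an admissible choice for large $n$.

Finally, $V(x)=2\sigma_u^2\log x+O(1)$. Hence
\[
a_n^2+n\Gamma=\sigma_u^2n\log n+O(n\log\log n),\qquad L_n\sim\log\log n.
\]
So $s_n=\sigma_u\sqrt{n\log n}$ is admissible too. Theorem~\ref{thm:main}(ii) now gives the stated asymptotic along every sequence $N(n)\ge\sqrt{n\log n}$, and hence uniformly.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} J.~Aaronson and M.~Denker. Local limit theorems for partial sums of stationary sequences generated by Gibbs-Markov maps. \emph{Stoch. Dyn.} 1 (2001).

\bibitem{BG} P.~B\'alint and S.~Gou\"ezel. Limit theorems in the stadium billiard. \emph{Comm. Math. Phys.} 263 (2006).

\bibitem{BT} P.~B\'alint and D.~Terhesiu. Generalized law of iterated logarithm for the Lorentz gas with infinite horizon. arXiv:2403.19582.

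\bibitem{Berger} Q.~Berger. Notes on random walks in the Cauchy domain of attraction. \emph{Probab. Theory Related Fields} 175 (2019).

\bibitem{BBY} Q.~Berger, M.~Birkner and L.~Yuan. Collective vs.\ individual behaviour for sums of i.i.d.\ random variables: appearance of the one-big-jump phenomenon. arXiv:2303.12505.

\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{Chernov} N.~Chernov. Decay of correlations and dispersing billiards. \emph{J. Stat. Phys.} 94 (1999).

\bibitem{DH} R.~A.~Davis and T.~Hsing. Point process and partial sum convergence for weakly dependent random variables with infinite variance. \emph{Ann. Probab.} 23 (1995).

\bibitem{FFMT} A.~C.~M.~Freitas, J.~M.~Freitas, M.~Muhammad and M.~Todd. Large deviations for heavy tailed observations along chaotic orbits. arXiv:2612.08460.

\bibitem{Gou1} S.~Gou\"ezel. Characterization of weak convergence of Birkhoff sums for Gibbs-Markov maps. \emph{Israel J. Math.} 180 (2010).

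\bibitem{Gou2} S.~Gou\"ezel. Almost sure invariance principle for dynamical systems by spectral methods. \emph{Ann. Probab.} 38 (2010).

\bibitem{Heyde} C.~C.~Heyde. On large deviation problems for sums of random variables which are not attracted to the normal law. \emph{Ann. Math. Statist.} 38 (1967).

\bibitem{IT} J.~Imbierski and D.~Terhesiu. Stable large deviations for deterministic dynamical systems. arXiv:2209.05636.

\bibitem{IT2} J.~Imbierski and D.~Terhesiu. Error rates for large deviations in the domain of an $\alpha=1$ stable law. arXiv:2506.12443.

\bibitem{Jak} A.~Jakubowski. Minimal conditions in $p$-stable limit theorems II. \emph{Stochastic Process. Appl.} 68 (1997).

\bibitem{MPT} I.~Melbourne, F.~P\`ene and D.~Terhesiu. Local large deviations for periodic infinite horizon Lorentz gases. arXiv:2108.13748.

\bibitem{MT} I.~Melbourne and D.~Terhesiu. Analytic proof of multivariate stable local large deviations and application to deterministic dynamical systems. \emph{Electron. J. Probab.} 27 (2022).

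\bibitem{MW} T.~Mikosch and O.~Wintenberger. Precise large deviations for dependent regularly varying sequences. \emph{Probab. Theory Related Fields} 156 (2013).

\bibitem{Nag1} A.~V.~Nagaev. Integral limit theorems for large deviations when Cram\'er's condition is not fulfilled I, II. \emph{Theory Probab. Appl.} 14 (1969).

\bibitem{Nag2} S.~V.~Nagaev. Large deviations of sums of independent random variables. \emph{Ann. Probab.} 7 (1979).

\bibitem{PT} F.~P\`ene and D.~Terhesiu. Sharp error term in local limit theorems and mixing for Lorentz gases with infinite horizon. \emph{Comm. Math. Phys.} 382 (2021).

\bibitem{Roz} L.~V.~Rozovskii. Probabilities of large deviations of sums of independent random variables with common distribution function in the domain of attraction of the normal law. \emph{Theory Probab. Appl.} 34 (1989).

\bibitem{SV} D.~Sz\'asz and T.~Varj\'u. Limit laws and recurrence for the planar Lorentz process with infinite horizon. \emph{J. Stat. Phys.} 129 (2007).

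\bibitem{Young} L.-S.~Young. Statistical properties of dynamical systems with some hyperbolicity. \emph{Ann. of Math.} 147 (1998).

\bibitem{Zwe} R.~Zweim\"uller. Ergodic structure and invariant densities of non-Markovian interval maps with indifferent fixed points. \emph{Nonlinearity} 11 (1998).

\end{thebibliography}
\end{document}
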